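\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\II}{\mathbb{I}_3}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qp}{\mathcal{Q}_{phy}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short proof of the contact set estimate for the Landau--de Gennes flow with a singular entropy potential}
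\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Xu recently proved that the singular entropy $f(Q)$ lies in $H^1$ at almost every time along the gradient flow of the anisotropic Landau--de Gennes energy. They deduced that the contact set $\{f(Q)=\infty\}$ is empty in two dimensions and has dimension at most one in three. We give a short, self-contained proof of these results, including the construction of the flow. It uses no asymptotic analysis of the partition function, no regularization of $f$ and no capacity theory. The conclusions are obtained at every time, and in three dimensions the contact set is shown to have zero length.
\end{abstract}

\section{Introduction}

In the Landau--de Gennes model, the local state of a nematic liquid crystal is an element of the space $\Q$ of symmetric traceless $3\times3$ matrices, with inner product $P:R=\tr(PR)$. Write $\lambda_1\le\lambda_2\le\lambda_3$ for the eigenvalues. A tensor is \emph{physical} if it belongs to the bounded open convex set
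\[
\Qp\triangleq\{Q\in\Q\mid \lambda_1(Q)>-\tfrac13\};
\]
the bound $\lambda_3(Q)<\frac23$ is then automatic.

Let $\TT^n=\RR^n/\mathbb{Z}^n$ with $n=2$ or $3$, and let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\TT^n)$. The free energy of $Q:\TT^n\to\Q$ is
\[
\E(Q)\triangleq\frac12\int_{\TT^n}\big(L_1|\nabla Q|^2+L_2\p_jQ_{ik}\p_kQ_{ij}+L_3\p_jQ_{ij}\p_kQ_{ik}\big)\ud x+\B(Q)-\alpha\|Q\|^2 .
\]
Repeated indices are summed, $\p_3=0$ when $n=2$, and we assume
\[
\alpha>0,\qquad \kappa\triangleq L_1-|L_2+L_3|>0.
\]
The bulk term is $\B(Q)\triangleq\int_{\TT^n}f(Q)\ud x$, where $f$ is the potential of Ball and Majumdar \cite{BM}:
\[
f(Q)\triangleq\inf_{\rho\in\mathcal{A}_Q}\int_{\Sp}\rho\ln\rho\ud p\quad\text{on }\Qp,
\qquad f\triangleq+\infty\quad\text{on }\Q\setminus\Qp .
\]
Here $\mathcal{A}_Q$ is the set of even probability densities on $\Sp$ with $\int_{\Sp}(p\otimes p-\frac13\II)\rho\ud p=Q$.

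We study the gradient flow
\begin{equation}\label{flow}
\p_tQ=-\delta\E(Q)\triangleq\A Q-Df(Q)+2\alpha Q,\qquad Q(0)=Q_0 .
\end{equation}
All variations are taken within $\Q$. Thus $Df(Q)\in\Q$, and
\[
\A Q=L_1\Delta Q+(L_2+L_3)\Pi(\nabla\div Q),
\]
where $\Pi$ is the orthogonal projection onto $\Q$. The expression $\delta\E(Q)$ is a distribution whenever $Q\in H^1$ is physical a.e.\ and $Df(Q)\in L^1$. We write $Q\in\D$, or $\|\delta\E(Q)\|<\infty$, if in addition this distribution lies in $L^2$. A \emph{global solution} is a map that belongs to $H^1(0,T;L^2)$ for all $T$, starts at $Q_0$, and satisfies $Q(t)\in\D$ and \eqref{flow} for a.e.\ $t$.

The next two theorems are slightly strengthened forms of the main results of Liu and Xu \cite[Theorems 1.1 and 1.2]{LX}. The first concerns existence and regularity.

\begin{theorem}\label{thm-flow}
Let $n=2$ or $3$, and let $Q_0\in H^1(\TT^n;\Qp)$ satisfy $\E(Q_0)+\|\delta\E(Q_0)\|<\infty$. Then \eqref{flow} has exactly one global solution. It is physical and satisfies the equation almost everywhere, and for every $T>0$,
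\begin{subequations}
\begin{align}
&\sup_{0\le t\le T}\big(\|Q(t)\|_{H^2}+\|f(Q(t))\|_{H^1}\big)<\infty,\label{reg-space}\\
&\p_tQ\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\label{reg-time}\\
&\int_0^T\!\!\int_{\TT^n}\big[D^2f(Q):(\nabla Q)^{\otimes2}+D^2f(Q):(\p_tQ)^{\otimes2}\big]\ud x\ud t<\infty.\label{reg-hess}
\end{align}
\end{subequations}
\end{theorem}

The second involves no equation. In it, $Q$ is identified with its continuous representative.

\begin{theorem}\label{thm-contact}
Let $\Omega\subset\RR^n$ be a bounded domain, $n=2$ or $3$. If $Q\in H^2(\Omega;\overline{\Qp})$ and $f(Q)\in H^1(\Omega)$, then the contact set
\[
\mathcal{C}(Q)\triangleq\{x\in\Omega\mid f(Q(x))=\infty\}
\]
is empty for $n=2$. For $n=3$ it satisfies $\mathcal{H}^1(\mathcal{C}(Q))=0$, and so has Hausdorff dimension at most one.
\end{theorem}

By \eqref{reg-space}, Theorem \ref{thm-contact} applies to each time slice of the flow.

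\begin{corollary}\label{cor}
For every $t\ge0$, the solution of Theorem \ref{thm-flow} has $\mathcal{C}(Q(t))=\emptyset$ if $n=2$, and $\mathcal{H}^1(\mathcal{C}(Q(t)))=0$ if $n=3$.
\end{corollary}

The corresponding statements in \cite{LX} have $f(Q)\in L^2(0,T;H^1)$, the measures $\mathcal{H}^{1+\epsilon}$ in place of $\mathcal{H}^1$, and almost every $t$ in the corollary.

Contact sets of minimizers were studied by Evans, Kneuss and Tran \cite{EKT}, and then by Geng and Tong \cite{GT}. The idea of bounding their dimension through an inequality $D^2f\ge c\,Df\otimes Df$ comes from \cite{EKT}. For the present potential, that inequality was proved by Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ}. The anisotropic flow was constructed by Liu, Lu and Xu \cite{LLX} when $L_1>3|L_2+L_3|$, with the dimension bounds $0$ for $n=2$ and $2$ for $n=3$. We keep the strategy of \cite{LX}, which sets the $H^1$ bound for $f(Q)$ against its logarithmic growth at a contact point, and shorten each of its three parts.

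\emph{The Hessian inequality.} As in \cite{LX}, and as for the entropic barrier of Bubeck and Eldan \cite{BE}, duality reduces it to a uniform variance bound. In \cite{LX} that bound comes from Laplace's method in two separate regimes; uniform expansions of the partition function have since been developed in \cite{WZZ}. Our main observation is that one change of variable, halving the polar angle, gives the bound for all parameters at once, with an explicit constant. Controlling the fluctuations of $\ln\rho$ through the integrals $\int\rho^s$ is a familiar device for log-concave densities; see \cite{FMW}.

\emph{The construction of the flow.} The proof in \cite{LX} combines a Galerkin scheme with the mollified Moreau--Yosida approximation of \cite{W}, which also underlies the $H^2$ estimate in \cite{LLX}. We work with $f$ itself. The tools are classical: the implicit Euler scheme (see \cite{AGS,Br}), already used for this flow in \cite{LLX}, and comparison with translates, used for minimizers in \cite{EKT,GT}. On the torus the singular term cancels exactly in this comparison, and a single stationary lemma gives all the spatial estimates.

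\emph{The contact set.} Poincar\'e's inequality on dyadic balls, a variant of the dyadic argument in \cite{LX}, treats both dimensions together. Capacity and the Lebesgue points of $\nabla Q$ play no role.

Only textbook real analysis and Sobolev space theory are used without proof.

\section{Growth and convexity of $f$}

\subsection{Duality and the logarithmic lower bound}

The two lemmas of this subsection are known; see \cite{BM,LWZ} for the first and \cite{BM,LXZ} for the second and its refinements. For $M\in\Q$ put
\[
\psi(M)\triangleq\ln\int_{\Sp}e^{Mp\cdot p}\ud p,\qquad \rho_M(p)\triangleq e^{Mp\cdot p-\psi(M)},
\]
and let $\langle\cdot\rangle_M$ and $\operatorname{Var}_M$ denote the mean and variance under $\rho_M$. Differentiating under the integral gives
\begin{equation}\label{moments}
D\psi(M)=\langle p\otimes p\rangle_M-\tfrac13\II,\qquad
D^2\psi(M):B^{\otimes2}=\operatorname{Var}_M(Bp\cdot p)\quad(B\in\Q).
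\end{equation}

\begin{lemma}\label{lem-dual}
The map $D\psi:\Q\to\Qp$ is a diffeomorphism with inverse $Df$, and
\begin{equation}\label{dual}
f(Q)=\max_{M\in\Q}\big(M:Q-\psi(M)\big)\qquad(Q\in\Qp).
\end{equation}
In particular, $f$ is smooth on $\Qp$, and $D^2f(Q)=[D^2\psi(Df(Q))]^{-1}$ is positive definite.
\end{lemma}

\begin{proof}
The matrix $\langle p\otimes p\rangle_M$ is positive definite, and $Bp\cdot p$ is nonconstant on $\Sp$ for $B\in\Q\setminus\{0\}$. So \eqref{moments} gives $D\psi(M)\in\Qp$ and $D^2\psi>0$.

Fix $Q\in\Qp$. Since $Q+\frac13\II$ is positive definite with trace one, each $M\in\Q\setminus\{0\}$ satisfies
\[
M:Q=M:(Q+\tfrac13\II)<\lambda_3(M)=\lim_{s\to\infty}\psi(sM)/s .
\]
Hence the strictly concave function $M\mapsto M:Q-\psi(M)$ tends to $-\infty$ along every ray from the origin. It therefore has a maximum point $M$, which is the only solution of $D\psi(M)=Q$. This point depends smoothly on $Q$ by the inverse function theorem.

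By \eqref{moments}, $\rho_M\in\mathcal{A}_Q$. For any $\rho\in\mathcal{A}_Q$, Jensen's inequality gives
\[
\int_{\Sp}\rho\ln\rho\ge\int_{\Sp}\rho\ln\rho_M=M:Q-\psi(M),
\]
with equality for $\rho=\rho_M$. This proves \eqref{dual}. Differentiating $f(Q)=M:Q-\psi(M)$ yields $Df(Q)=M$.
\end{proof}

\begin{lemma}\label{lem-log}
For all $Q\in\Qp$,
\[
f(Q)\ge-\tfrac12\ln\big(\lambda_1(Q)+\tfrac13\big)-1-\ln(2\pi^{3/2}).
\]
\end{lemma}

\begin{proof}
Let $d=\lambda_1(Q)+\frac13$, and let $v$ be a unit eigenvector for $\lambda_1(Q)$. The choice $M=d^{-1}(\frac13\II-v\otimes v)$ in \eqref{dual} gives
\[
f(Q)\ge-1-\ln\int_{\Sp}e^{-(p\cdot v)^2/d}\ud p
=-1-\ln\Big(2\pi\int_{-1}^1e^{-z^2/d}\ud z\Big)\ge-1-\ln\big(2\pi\sqrt{\pi d}\big).\qedhere
\]
\end{proof}

It follows that $f:\Q\to(-\infty,+\infty]$ is convex and continuous. Since $D\psi(0)=0$, we have $Df(0)=0$, and convexity gives
\begin{equation}\label{f-bound}
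0\le f(Q)-f(0)\le Df(Q):Q\qquad(Q\in\Qp).
\end{equation}

\subsection{The self-concordance inequality}

\begin{lemma}\label{lem-hess}
For all $Q\in\Qp$ and $B\in\Q$,
\[
(Df(Q):B)^2\le24\,D^2f(Q):B^{\otimes2}.
\]
\end{lemma}

\begin{proof}
Let $M=Df(Q)$, $H=D^2\psi(M)$ and $E(p)=\lambda_3(M)-Mp\cdot p\ge0$. By the Cauchy--Schwarz inequality, \eqref{moments} and Lemma \ref{lem-dual},
\[
(M:B)^2\le(HM:M)(H^{-1}B:B)=\operatorname{Var}_M(E)\;D^2f(Q):B^{\otimes2}.
\]
It is thus enough to show that $\langle E^2\rangle_M\le24$.

Take spherical coordinates whose pole is an eigenvector for $\lambda_3(M)$. Then $E=b\sin^2\theta$, where $b\ge0$ depends only on the azimuth $\phi$. For $0\le\sigma\le\pi/4$ we have $\sqrt2\sin\sigma\le\sin2\sigma\le2\sin\sigma$. The substitution $\theta=2\sigma$ therefore gives
\[
\int_0^{\pi/2}e^{-\frac b2\sin^2\theta}\sin\theta\ud\theta\le4\int_0^{\pi/4}e^{-b\sin^2\sigma}\sin\sigma\ud\sigma .
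\]
Integrating in $\phi$ and using that $E$ is even, we obtain $\int_{\Sp}e^{-E/2}\le4\int_{\Sp}e^{-E}$. As $\rho_M$ is proportional to $e^{-E}$, this says that $\langle e^{E/2}\rangle_M\le4$. The claim follows because $e^{E/2}\ge1+E^2/8$.
\end{proof}

We shall use the lemma in a two-point form. For $P,R\in\Qp$, set $P_s=P+s(R-P)$ and
\begin{equation}\label{Gamma}
\Gamma(P,R)\triangleq\big(Df(R)-Df(P)\big):(R-P)=\int_0^1D^2f(P_s):(R-P)^{\otimes2}\ud s .
\end{equation}
Then
\begin{equation}\label{two-point}
|f(R)-f(P)|^2\le\int_0^1\big(Df(P_s):(R-P)\big)^2\ud s\le24\,\Gamma(P,R).
\end{equation}

\section{Proof of Theorem \ref{thm-flow}: Existence and regularity of the flow}

For $P,R\in H^1(\TT^n;\Q)$, let
\[
a(P,R)\triangleq L_1(\nabla P,\nabla R)+(L_2+L_3)(\div P,\div R)
\]
be the bilinear form of $-\A$. Integration by parts gives $\|\div Q\|^2=\int\p_jQ_{ik}\p_kQ_{ij}\le\|\nabla Q\|^2$. Hence the elastic energy equals $\frac12a(Q,Q)$, and $a(Q,Q)\ge\kappa\|\nabla Q\|^2$.

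If $Q\in\D$, then
\begin{equation}\label{weak}
(\delta\E(Q)+2\alpha Q,\Phi)=a(Q,\Phi)+\int_{\TT^n}Df(Q):\Phi
\end{equation}
for smooth $\Phi$, and by mollification for all $\Phi\in H^1\cap L^\infty$. Physical maps are bounded, so for $P,R\in\D$ we may take $\Phi=R-P$ and subtract:
\begin{equation}\label{monotone}
(\delta\E(R)-\delta\E(P),R-P)\ge\kappa\|\nabla(R-P)\|^2+\int_{\TT^n}\Gamma(P,R)-2\alpha\|R-P\|^2 .
\end{equation}

\begin{lemma}\label{lem-elliptic}
Let $G\in L^2(\TT^n;\Q)$. Suppose that $Q\in H^1(\TT^n;\Q)$ has $\B(Q)<\infty$ and
\begin{equation}\label{VI}
a(Q,R-Q)+\B(R)-\B(Q)\ge(G,R-Q)\qquad\text{for all }R\in H^1(\TT^n;\Q).
\end{equation}
Then $Q\in\D\cap H^2$ and $\delta\E(Q)+2\alpha Q=G$. Moreover, with $C=C(L_1,L_2,L_3)$,
\begin{equation}\label{elliptic}
\|\nabla^2Q\|^2+\|Df(Q)\|^2+\|f(Q)-f(0)\|_{H^1}^2+\int_{\TT^n}D^2f(Q):(\nabla Q)^{\otimes2}\le C\|G\|^2 .
\end{equation}
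Conversely, every $Q\in\D$ satisfies the hypotheses with $G=\delta\E(Q)+2\alpha Q$.
\end{lemma}

\begin{proof}
Fix a coordinate vector $e_k$ and write $\p^hu=(u(\cdot+he_k)-u)/h$. Take $R=Q(\cdot\pm he_k)$ in \eqref{VI}. In both cases $\B(R)=\B(Q)$, so adding the two inequalities and dividing by $h^2$ gives
\[
\kappa\|\nabla\p^hQ\|^2\le a(\p^hQ,\p^hQ)\le-(G,\p^{-h}\p^hQ)\le\|G\|\,\|\nabla\p^hQ\| .
\]
Thus $Q\in H^2$ and $\|\nabla^2Q\|\le C\|G\|$.

Set $M=G+\A Q$, so that $\|M\|\le C\|G\|$. Now \eqref{VI} reads
\[
\int_{\TT^n}\big(f(Q)-M:Q\big)\le\int_{\TT^n}\big(f(R)-M:R\big).
\]
This extends to all $R\in L^2$, because mollification does not increase $\B$ by Jensen's inequality. Choose the bounded map $R=D\psi(M)$. By Lemma \ref{lem-dual}, $R(x)$ is the unique minimum point of $P\mapsto f(P)-M(x):P$. Hence $Q=R$ a.e., that is, $Df(Q)=M$. This proves the equation and the bound on $Df(Q)$.

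Consequently
\begin{equation}\label{Gamma-bound}
h^{-2}\int_{\TT^n}\Gamma\big(Q,Q+h\p^hQ\big)=(\p^hM,\p^hQ)=-(M,\p^{-h}\p^hQ)\le C\|G\|^2 .
\end{equation}
By \eqref{two-point}, $\|\p^h(f(Q))\|\le C\|G\|$ for all $h$, and with \eqref{f-bound} this gives the $H^1$ bound. Along a sequence $h\to0$ we have $\p^hQ\to\p_kQ$ a.e., and then by \eqref{Gamma}
\[
h^{-2}\,\Gamma(Q,Q+h\p^hQ)\to D^2f(Q):(\p_kQ)^{\otimes2}\quad\text{a.e.}
\]
Fatou's lemma in \eqref{Gamma-bound} completes the proof of \eqref{elliptic}.

For the converse, $\B(Q)<\infty$ by \eqref{f-bound}. In \eqref{VI} we may assume $\B(R)<\infty$, so that $R$ is bounded. Take $\Phi=R-Q$ in \eqref{weak} and use $Df(Q):(R-Q)\le f(R)-f(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Below, $C_T$ depends only on $T$, $Q_0$ and the coefficients.

\medskip
\textbf{Step 1: The time-discrete flow.}
Let $0<\tau\le1/(4\alpha)$ and $Q^0=Q_0$. For $j\ge1$, let $Q^j$ minimize
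\[
\E(R)+\frac1{2\tau}\|R-Q^{j-1}\|^2\qquad\text{over }R\in H^1(\TT^n;\Q),
\]
and put $V^j=(Q^j-Q^{j-1})/\tau$. A minimizer exists by the direct method: maps of finite energy are uniformly bounded, $a$ controls the gradient, and $\B$ is bounded below and lower semicontinuous on $L^2$ by Fatou's lemma.

Compare $Q^j$ with $Q^j+s(R-Q^j)$, use the convexity of $\B$, and let $s\downarrow0$. This gives \eqref{VI} for $Q^j$ with $G=2\alpha Q^j-V^j$. By Lemma \ref{lem-elliptic}, $Q^j\in\D$ and $V^j=-\delta\E(Q^j)$. Define also $V^0=-\delta\E(Q_0)$. Applied to $Q^{j-1}$ and $Q^j$, inequality \eqref{monotone} yields
\[
(V^j-V^{j-1},V^j)\le2\alpha\tau\|V^j\|^2,\qquad\text{so}\qquad(1-2\alpha\tau)\|V^j\|\le\|V^{j-1}\| .
\]
Hence $\|V^j\|\le e^{4\alpha j\tau}\|V^0\|$, and \eqref{elliptic} gives
\begin{equation}\label{discrete}
\|V^j\|+\|Q^j\|_{H^2}+\|Df(Q^j)\|+\|f(Q^j)\|\le C_T\qquad(0\le j\tau\le T+\tau).
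\end{equation}

\medskip
\textbf{Step 2: Passage to the limit and spatial regularity.}
Let $Q_\tau$ be the piecewise affine interpolant with $Q_\tau(j\tau)=Q^j$, and let $\bar Q_\tau(t)=Q^{\lceil t/\tau\rceil}$. Then
\begin{equation}\label{integrated}
Q_\tau(t)=Q_0-\int_0^t\delta\E(\bar Q_\tau(s))\ud s .
\end{equation}
By \eqref{discrete}, the maps $Q_\tau$ are uniformly Lipschitz from $[0,T]$ to $L^2$ and uniformly bounded in $H^2$, and $\|Q_\tau(t)-\bar Q_\tau(t)\|\le C_T\tau$. By the Rellich and Arzel\`a--Ascoli theorems, along a sequence $\tau\to0$ both interpolants converge in $L^2$, locally uniformly in $t$, to a locally Lipschitz map $Q:[0,\infty)\to L^2$.

Fix any $t\in[0,T]$. Then $\bar Q_\tau(t)\rightharpoonup Q(t)$ in $H^2$. Fatou's lemma gives $\|f(Q(t))\|\le C_T$, so $Q(t)$ is physical a.e. Therefore $Df(\bar Q_\tau(t))\to Df(Q(t))$ in measure, and by \eqref{discrete} also weakly in $L^2$. It follows that
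\[
Q(t)\in\D,\qquad\delta\E(\bar Q_\tau(t))\rightharpoonup\delta\E(Q(t))\ \text{ in }L^2,\qquad\|\delta\E(Q(t))\|\le C_T .
\]
Testing \eqref{integrated} with a fixed element of $L^2$ and using dominated convergence, we see that $Q$ is a global solution with $\p_tQ\in L^\infty(0,T;L^2)$. Each term of \eqref{flow} is square integrable, so the equation holds almost everywhere. Lemma \ref{lem-elliptic}, applied to $Q(t)$ for every $t$, gives \eqref{reg-space} and the spatial part of \eqref{reg-hess}.

\medskip
\textbf{Step 3: Uniqueness and regularity in time.}
Let $\tilde Q$ be another global solution, possibly with different initial data, and let $W=\tilde Q-Q$. By \eqref{monotone},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|^2+\kappa\|\nabla W\|^2+\int_{\TT^n}\Gamma(Q,\tilde Q)\le2\alpha\|W\|^2
\]
for a.e.\ $t$. Gronwall's inequality gives
\begin{equation}\label{stability}
\|W(T)\|^2+2\int_0^T\!\!\int_{\TT^n}\big[\kappa|\nabla W|^2+\Gamma(Q,\tilde Q)\big]\ud x\ud t\le e^{4\alpha T}\|W(0)\|^2 ,
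\end{equation}
which proves uniqueness.

Now take $\tilde Q(t)=Q(t+h)$ with $0<h\le T$. Then $\|W(0)\|\le C_Th$. As $h\to0$, we have $W/h\to\p_tQ$ in $L^2((0,T)\times\TT^n)$, and a.e.\ along a sequence. Divide \eqref{stability} by $h^2$. The gradient term shows that $\p_tQ\in L^2(0,T;H^1)$, which completes \eqref{reg-time}. By \eqref{Gamma} and Fatou's lemma, the term with $\Gamma$ gives the remaining part of \eqref{reg-hess}.
\end{proof}

\section{Proof of Theorem \ref{thm-contact}: Size of the contact set}

\subsection{Concentration of energy at a contact point}

Let $w=f(Q)$ and $x\in\mathcal{C}(Q)$, so that $\lambda_1(Q(x))=-\frac13$. For $n\le3$ we have $H^2\subset C^{0,1/2}_{loc}$. Hence, for small $r$ and $y\in B_r(x)$,
\[
\lambda_1(Q(y))+\tfrac13\le|Q(y)-Q(x)|\le C_x\,r^{1/2}.
\]
By Lemma \ref{lem-log}, $w\ge\frac14\ln\frac1r-C_x'$ on $B_r(x)$. So for large $k$, the mean $m_k$ of $w$ over $B_{2^{-k}}(x)$ satisfies $m_k\ge\frac{\ln2}4k-C_x'$. Since $\frac{\ln2}4>\frac18$, there are infinitely many $k$ with $m_{k+1}-m_k\ge\frac18$.

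On the other hand, with $r=2^{-k}$, Poincar\'e's inequality gives
\[
|m_{k+1}-m_k|^2\le\frac{2^n}{|B_r|}\int_{B_r(x)}|w-m_k|^2\le C_n\,r^{2-n}\int_{B_r(x)}|\nabla w|^2 .
\]
Thus there is $c>0$, depending only on $n$, such that every $x\in\mathcal{C}(Q)$ is the center of arbitrarily small balls with
\begin{equation}\label{density}
\int_{B_r(x)}|\nabla w|^2\ge c\,r^{n-2}.
\end{equation}

\subsection{Conclusion in two and three dimensions}

If $n=2$, then \eqref{density} is impossible for small $r$, because $|\nabla w|^2$ is integrable. Hence $\mathcal{C}(Q)=\emptyset$.

If $n=3$, we finish with a standard covering argument (cf.\ \cite[Section 2.4]{EG}). As $w$ is finite a.e., $\mathcal{C}(Q)$ is Lebesgue null. Given $\epsilon>0$, choose an open set $U$ with $\mathcal{C}(Q)\subset U\subset\Omega$ and $\int_U|\nabla w|^2<\epsilon$. The balls in $U$ of radius less than $\epsilon$ that satisfy \eqref{density} cover $\mathcal{C}(Q)$. Vitali's lemma selects countably many disjoint ones, $B_{r_i}(x_i)$, such that the balls $B_{5r_i}(x_i)$ still cover $\mathcal{C}(Q)$. The diameters of the latter add up to
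\[
10\sum_ir_i\le\frac{10}c\int_U|\nabla w|^2<\frac{10\,\epsilon}c .
\]
Letting $\epsilon\to0$ gives $\mathcal{H}^1(\mathcal{C}(Q))=0$.\qed

\end{document}
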